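\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\gs}{{\sigma}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{qu}[equation]{Questions}

\begin{document}

\title{Criteria for partial $\sigma$-ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divisor $D$ on a projective scheme is right $\sigma$-ample if twisting by
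$D+\sigma^*D+\dots+(\sigma^{m-1})^*D$ eventually kills the higher cohomology of
each coherent sheaf. Keeler proved that an automorphism $\sigma$ admits such a
divisor exactly when it is quasi-unipotent.

We determine how much cohomology can be killed when $\sigma$ is any surjective
endomorphism, in any characteristic. Let $s$ be the number of strict descents in
the sequence of dynamical degrees of $\sigma$. Every ample divisor kills all
cohomology above degree $s$, and no divisor does better. Keeler's criterion is
the case of an automorphism with $s=0$. We also answer his question on the
exponential growth of twisted homogeneous coordinate rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective scheme over an algebraically closed field $k$, let $\gs$
be a surjective endomorphism of $X$, and let $D$ be a Cartier divisor. Put
\[
\Delta_m=D+\gs^*D+\dots+(\gs^{m-1})^*D .
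\]
The spaces $B_m=H^0(X,\OO_X(\Delta_m))$ are the graded pieces of the twisted
homogeneous coordinate ring $B=B(X,\gs,\OO_X(D))$. The theory of these rings,
developed for automorphisms by Artin and Van den Bergh \cite{AV}, rests on a
vanishing condition which we now refine.

The \emph{right amplitude} $\amp_\gs D$ is the least $q\geq0$ such that, for
each coherent sheaf $\F$,
\[
H^i(X,\F\otimes\OO_X(\Delta_m))=0\qquad\text{for } i>q \text{ and } m\gg0 .
\]
When $\gs$ is an automorphism, the \emph{left amplitude} is defined in the same
way with $(\gs^m)^*\F$ in place of $\F$. Thus $D$ is right (left) $\gs$-ample
when its right (left) amplitude is $0$. Partial vanishing of this type is
studied for general sequences of sheaves in \cite{Ke3}, and for powers of one
line bundle in \cite{So,T,Ku}.

The main theorem of Keeler \cite[Theorems 1.2 and 1.3]{Ke1} describes amplitude
$0$ for automorphisms. It says that $D$ is $\gs$-ample, on either side, if and
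only if some $\Delta_m$ is ample and $\gs$ is \emph{quasi-unipotent}. The latter
means that the eigenvalues of $\gs^*$ on the space $N^1(X)$ of real divisors
modulo numerical equivalence are roots of unity. This theorem has been extended
to more general base rings \cite{Ke2}, and much has been learned about the
GK-dimension of $B$ in the quasi-unipotent case \cite{LOZ,HJ}.

Less is known about other maps. For a non-invertible endomorphism of a regular
variety, Keeler and Retert \cite{KR} showed that left $\gs$-ampleness never
holds, while an ample $D$ with $\gs^*D\sim rD$ is right $\gs$-ample. For a
non-quasi-unipotent automorphism, Rogalski and Zhang \cite{RZ} showed that $B$
has exponential growth provided that some $\Delta_m$ is very ample. They left
open whether this proviso holds for every ample $D$. One is led to the
following.

\begin{qu}
\begin{enumerate}
\item What is the amplitude of an ample divisor for arbitrary $\gs$? Can another
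divisor have smaller amplitude?
\item Which divisors are right $\gs$-ample when $\gs$ is not invertible?
\item \cite[Question 3.8]{Ke1} Does $B$ grow exponentially whenever $D$ is ample
and $\gs$ is a non-quasi-unipotent automorphism?
\end{enumerate}
\end{qu}

We answer all three. Suppose first that $X$ is a variety of dimension $d$, with
an ample divisor $H$. The \emph{dynamical degrees} of $\gs$ are
\[
\lambda_j=\lim_{i\to\infty}\bigl(((\gs^i)^*H)^j.H^{d-j}\bigr)^{1/i},
\qquad 0\leq j\leq d .
\]
These limits exist, do not depend on $H$, and form a log-concave sequence (see
\cite{Da}, applied to the normalization). Define
\[
s(\gs)=\#\{\,j : 1\leq j\leq d,\ \lambda_j<\lambda_{j-1}\,\}.
\]
Clearly $s(\gs^l)=s(\gs)$ for $l>0$. On an arbitrary projective scheme, some
power of $\gs$ preserves each irreducible component, and we let $s(\gs)$ be the
maximum of the values of $s$ on the reduced components.

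\begin{theorem}[See Remark \ref{rem:main}]\label{th:main}
Let $\gs$ be a surjective endomorphism of a projective scheme $X$ over an
algebraically closed field.
\begin{enumerate}
\item Every divisor $D$ has $\amp_\gs D\geq s(\gs)$.
\item If some $\Delta_m$ is ample, then $\amp_\gs D=s(\gs)$.
\item If $\gs$ is an automorphism, then (1) and (2) hold for the left amplitude
with $s(\gs^{-1})$ in place of $s(\gs)$.
\end{enumerate}
\end{theorem}

So a divisor of right amplitude at most $q$ exists exactly when $q\geq s(\gs)$,
and then every ample divisor is one. The left and right amplitudes of an ample
divisor vanish together, but in general they differ (Example \ref{ex:abelian}).
Taking $q=0$ removes invertibility from Keeler's criterion.

\begin{theorem}[See Corollary \ref{cor:zero}]\label{th:zero}
Let $\gs$ be a surjective endomorphism of a projective scheme $X$. A divisor $D$
is right $\gs$-ample if and only if some $\Delta_m$ is ample and every
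eigenvalue of $\gs^*$ on $N^1(X)$ has absolute value at least $1$.
\end{theorem}

In \S\ref{S:red} we reduce the computation of amplitude to the growth of ratios
of intersection numbers on all subvarieties. The lower bound is proved in
\S\ref{S:lower} and the upper bound in \S\ref{S:upper}. The main point of the
upper bound is that no subvariety, periodic or not, behaves worse than $X$
itself. This may be compared with the work of Xie \cite{X}, in which the ratios
$\lambda_j/\lambda_{j-1}$ describe the action of $\gs^*$ on the big cone, while
his description for the ample cone involves all periodic subvarieties.

The third question needs only a short supplement to \cite{RZ}. The result
strengthens \cite[Theorem 1.4]{Ke1}, whose conditions are imposed on all ample
divisors at once.

\begin{theorem}[See \S\ref{S:growth}]\label{th:growth}
Let $\gs$ be an automorphism of a projective scheme $X$, and suppose that some
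$\Delta_l$ is ample. Then $\Delta_m$ is very ample for $m\gg0$, and $B$ has
rational Hilbert series. If $\gs$ is not quasi-unipotent, then $B$ has
exponential growth. Hence the following are equivalent:
\begin{enumerate}
\item $\gs$ is quasi-unipotent.
\item $B$ has finite GK-dimension.
\item $B$ is right noetherian.
\item $B$ is left noetherian.
\end{enumerate}
\end{theorem}

\section{Reductions}\label{S:red}

The characteristic of $k$ is arbitrary. Varieties are integral and, unless we
say otherwise, projective. Divisors are Cartier, and $H$ denotes a very ample
divisor on $X$. We use freely the numerical theory of \cite{Kl}. A surjective
endomorphism acts injectively, hence bijectively, on $N^1(X)$. It therefore
contracts no curve, so it is finite and pulls ample divisors back to ample
divisors.

The \emph{amplitude} of any sequence of divisors $(A_m)$ is defined as in the
introduction, with $A_m$ in place of $\Delta_m$. Adding a fixed divisor to all
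terms does not change it. Passing to a subsequence or to a closed subscheme does
not increase it.

We need four known results.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item\label{fujita} \textup{(Fujita \cite[Theorem 1]{Fj})} For each coherent
sheaf $\F$ on a projective scheme $X$, there is an integer $t$ such that
$H^i(X,\F(tH+N))=0$ for all $i>0$ and all nef divisors $N$.
\item\label{siu} \textup{(Siu; see \cite[Theorem 2.2.15]{L})} If $A,E$ are nef
rational divisors on an $n$-dimensional variety and $(A^n)>n(A^{n-1}.E)$, then
$A-E$ is big.
\item\label{rkt} \textup{(Jiang--Li \cite{JL})} Let $A,E,F$ be nef divisors on a
variety $V$, and let $\Gamma$ be a product of $\dim V-n$ nef divisors. For
$0\leq j\leq n$,
\[
(A^n.\Gamma)(E^j.F^{n-j}.\Gamma)\leq
\binom nj(A^{n-j}.E^j.\Gamma)(A^j.F^{n-j}.\Gamma).
\]
\item\label{totaro} \textup{(Totaro \cite[Theorem 5.1 and \S6]{T})} An
$n$-dimensional variety $V$ has a very ample sheaf $\OO(1)$ with the following
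property. If a line bundle $\mathcal L$ satisfies
$H^{q+j}(V,\mathcal L(-n-j))=0$ for all $j\geq1$, then for each coherent $\F$ we
have $H^{q+1}(V,\F\otimes\mathcal L^b)=0$ for infinitely many $b>0$.
\end{enumerate}
\end{lemma}

The proof of (\ref{siu}) in \cite{L} is valid in any characteristic. In
(\ref{rkt}), one reduces to the case without $\Gamma$ by perturbing its factors
to ample classes and applying Bertini's theorem.

For an ample divisor $A$ and a subvariety $Z\subset X$ of dimension $n>q$, set
\[
\mu_q(A;Z)=\frac{(A^{n-q}.H^q)_Z}{(A^{n-q-1}.H^{q+1})_Z}.
\]

\begin{lemma}\label{lem:mu}
If $t\geq0$ is rational and $\mu_q(A;Z)>(n-q)t$, then $A-tH$ is big on the
intersection of $Z$ with $q$ general members of $|H|$. Consequently, for any
product $\Gamma$ of $n-q-1$ ample divisors,
\begin{equation}\label{eq:minmax}
\mu_q(A;Z)\leq n\,\frac{(A.H^q.\Gamma)_Z}{(H^{q+1}.\Gamma)_Z}.
\end{equation}
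\end{lemma}

\begin{proof}
The intersection is a variety by Bertini's theorem, so
Lemma \ref{lem:known}(\ref{siu}) gives the first claim. It follows that
$((A-tH).H^q.\Gamma)_Z\geq0$. Now let $t$ increase to $\mu_q(A;Z)/(n-q)$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $(A_m)$ be any sequence of divisors of amplitude at most $q$.
\begin{enumerate}
\item For each integer $t$ and all $m\gg0$, there is no $(q+1)$-dimensional
subvariety on which $tH-A_m$ is big.
\item If $A_m'$ is ample and $A_m'-A_m$ is nef for all $m$, then
$\mu_q(A_m';Z)$ is unbounded for every subvariety $Z$ with $\dim Z>q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $X$ is a variety. For $m\gg0$, the line bundle
$\mathcal L=\OO_X(A_m-tH)$ satisfies the finitely many conditions in
Lemma \ref{lem:known}(\ref{totaro}). So on each $(q+1)$-dimensional subvariety
$S$, the group $H^{q+1}(S,\mathcal L^b)$ vanishes for infinitely many $b$. Its
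dual is $H^0(S,\omega_S\otimes\mathcal L^{-b})$. Since the dualizing sheaf
$\omega_S$ has rank one, this would be nonzero for all $b\gg0$ if
$\mathcal L^{-1}$ were big on $S$.

For (2), suppose that $\mu_q(A_m';Z)\leq C$ for all $m$, and take an integer
$t>(q+1)C$. Cut $Z$ down to a $(q+1)$-dimensional variety $S_m$ by general
members of a very ample multiple of $A_m'$. By
Lemma \ref{lem:known}(\ref{siu}), $tH-A_m'$ is big on $S_m$. So is $tH-A_m$,
contradicting (1).
\end{proof}

To prove a converse we cut by hypersurfaces. The model is Sommese's theorem
\cite{So} that the amplitude of the powers of a semiample line bundle is the
largest dimension of a fiber of the associated morphism. We have no morphism, so
we must control all subvarieties of the hypersurface directly.

\begin{lemma}\label{lem:cut}
Assume that $k$ is uncountable and $q\geq1$, and embed $X$ in projective space
by $H$. Let $A_m$ be ample divisors such that $\mu_q(A_m;W)$ is unbounded for
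every subvariety $W$ with $\dim W>q$. If $Y$ is a very general hypersurface of
degree $a>\dim X$, then $\mu_{q-1}(A_m;Z)$ is unbounded for every subvariety
$Z\subset X\cap Y$ with $\dim Z\geq q$.
\end{lemma}

\begin{proof}
Call $Z$ \emph{bad} if $\dim Z\geq q$ and $\mu_{q-1}(A_m;Z)$ is bounded. This
condition is constant in a connected flat family of subvarieties. By the theory
of Hilbert schemes, the pairs $Z\subset Y$ with $Z$ bad are covered by countably
many flat families $(Z_p\subset Y_p)_{p\in T}$, where $T$ is a quasi-projective
variety. It suffices to show that no such $T$ dominates the space of
hypersurfaces. Suppose that one does, and shrink it so that it is flat over that
space.

Let $W$ be the closure of the union of the $Z_p$. It is a variety. Write
$\dim W=n$ and $\dim Z_p=n-j$. Choose a smooth point $x\in W$ for which
$T_x=\{p:x\in Z_p\}$ is nonempty of pure codimension $j$ in $T$.

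Containing a given curve imposes at least $a+1>j$ independent conditions on a
hypersurface. By flatness, a general $p\in T_x$ therefore gives a $Y_p$ which
does not contain that curve. So we can successively choose
$p_1,\dots,p_n\in T_x$ such that $W\cap Y_{p_1}\cap\dots\cap Y_{p_n}$ is finite.
In particular $Z_{p_1}\cap\dots\cap Z_{p_n}$ is finite, and $j\geq1$.

For each $l$, choose a $j$-dimensional subvariety $T_l\subset T$ through $p_l$
which meets $T_x$ in a finite set. Let $\overline T_l$ be a projective closure,
and let $W_l\subset\overline T_l\times W$ be the closure of the total family over
$T_l$. Then $\dim W_l=n$. Let $W'$ be a reduced irreducible component of
\[
W_1\times_W\dots\times_WW_n
\]
through $w=(p_1,\dots,p_n,x)$. Because $W$ is smooth at $x$, this fiber product
is defined near $w$ by $n(n-1)$ equations in $\prod W_l$. Thus $\dim W'\geq n$.

By our choices, $w$ is isolated in its fiber for each of the maps $W'\to W$ and
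$W'\to\prod\overline T_l$. Hence $\dim W'=n$, the maps from $W'$ to $W$ and to
$W_l$ are generically finite and surjective, and
\[
\Xi=\xi_1+\dots+\xi_n
\]
is big on $W'$, where $\xi_l$ is the pullback of a very ample divisor on
$\overline T_l$.

We now compute on $W'$, where $H$ and $A=A_m$ are nef and big. Put $r=n-q$, so
that $r\geq j$. Fix $l$, and for $0\leq b\leq j$ consider the positive numbers
\[
\alpha_b=(A^{r+1-b}.\xi_l^b.H^{q-1}),\qquad
\beta_b=(A^{r-b}.\xi_l^b.H^q).
\]
The ratio $\alpha_j/\beta_j$ equals $\mu_{q-1}(A_m;Z_p)$, so it is bounded in
$m$. For $b<j$, the two-dimensional case of Lemma \ref{lem:known}(\ref{rkt}),
with $E=\xi_l$, $F=H$ and $\Gamma=A^{r-1-b}.\xi_l^b.H^{q-1}$, reads
\[
\alpha_b\beta_{b+1}\leq2\alpha_{b+1}\beta_b .
\]
Thus $\alpha_1/\beta_1$ is also bounded. Summing over $l$, we find a constant $C$
with
\[
(A_m^r.\Xi.H^{q-1})\leq C(A_m^{r-1}.\Xi.H^q)\qquad\text{for all }m .
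\]
Choose $c$ such that $c\Xi-H$ and $cH-\Xi$ are big. Then
$(A_m^r.H^q)\leq c^2C(A_m^{r-1}.H^{q+1})$. So $\mu_q(A_m;W)$ is bounded, although
$\dim W\geq q+j>q$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:tfae}
Let $A_m$ be ample divisors on a projective scheme $X$, with $A_{m+1}-A_m$ nef
for all $m$. For $q\geq0$, the following are equivalent:
\begin{enumerate}
\item The sequence $(A_m)$ has amplitude at most $q$.
\item The sequence $\mu_q(A_m;Z)$ is unbounded for every subvariety $Z$ with
$\dim Z>q$.
\item For each coherent $\F$ there is an $m_0$ such that
$H^i(X,\F(A_m+N))=0$ for all $i>q$, all $m\geq m_0$, and all nef $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(3) $\Rightarrow$ (1) is clear, and (1) $\Rightarrow$ (2) is
Lemma \ref{lem:necessary}.

For (2) $\Rightarrow$ (3), we may enlarge $k$ and assume it uncountable. Indeed,
(3) descends. Condition (2) persists because a subvariety defined over the
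larger field specializes, in a flat family, to one defined over $k$. We use
induction on $q$.

Let $q=0$ and fix $t>0$. We claim that, on each subvariety $Z$, the divisor
$A_m-tH$ is nef for $m\gg0$. We may assume $\dim Z>0$. By Lemma \ref{lem:mu},
there is an $m_1$ such that a positive multiple of $(A_{m_1}-tH)|_Z$ is linearly
equivalent to an effective divisor $E$. For $m\geq m_1$, the degree of $A_m-tH$
is then nonnegative on each curve of $Z$ not contained in $E$. Induction on
dimension, applied to the components of $E$, proves the claim. Thus $A_m-tH$ is
nef on $X$ for $m\gg0$, and Fujita's theorem gives (3).

For $q\geq1$ we use a restriction argument as in K\"uronya's work \cite{Ku}.
Choose $Y$ as in Lemma \ref{lem:cut}, avoiding the associated points of $\F$ and
of $X$. Put $\F_j=\F(A_m+N+jY)$, so that there are exact sequences
\[
0\to\F_j\to\F_{j+1}\to\F_{j+1}|_{X\cap Y}\to0 .
\]
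By induction, (3) holds on $X\cap Y$ with $q-1$ in place of $q$. So there is an
$m_0$, independent of $N$ and of $j\geq0$, such that
$H^i(X,\F_j)\to H^i(X,\F_{j+1})$ is injective for $i>q$ and $m\geq m_0$. Since
$H^i(X,\F_j)=0$ for $j\gg0$, we get $H^i(X,\F_0)=0$.
\end{proof}

\section{The case $q<s(\sigma)$}\label{S:lower}

From now on, write
\[
H_i=(\gs^i)^*H,\qquad \Sigma_m=H_0+\dots+H_{m-1}.
\]
If $X$ is a variety of dimension $d$, put $\delta_j(i)=(H_i^j.H^{d-j})$. By
log-concavity, for $0\leq q<d$ we have
\begin{equation}\label{eq:s}
q<s(\gs)\iff\lambda_{d-q}<\lambda_{d-q-1}.
\end{equation}

\begin{lemma}\label{lem:bounded}
If $X$ is a variety and $0\leq q<s(\gs)$, then $\mu_q(\Sigma_m;X)$ is bounded.
\end{lemma}

\begin{proof}
Put $v=d-q-1$, and choose $\beta$ with $\lambda_{v+1}<\beta<\lambda_v$. The
sequence $\delta_v(n)\beta^{-n}$ tends to infinity. So, given $m$, there is an
$n\geq m$ at which it is at least as large as at all earlier indices. That is,
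\[
\delta_v(n-i)\leq\beta^{-i}\delta_v(n)\qquad\text{for }0\leq i\leq n .
\]
Lemma \ref{lem:known}(\ref{rkt}), with $A=\Gamma=H_i$, $E=H_n$ and $F=H$, gives
\[
(H_i^d)(H_i.H^q.H_n^v)\leq2^d(H_i^{q+1}.H_n^v)(H_i^{v+1}.H^q).
\]
By the projection formula, $(H_i^d)=(\deg\gs)^i(H^d)$ and
$(H_i^{q+1}.H_n^v)=(\deg\gs)^i\delta_v(n-i)$. Therefore
\[
(H_i.H^q.H_n^v)\leq2^d\beta^{-i}\delta_v(n)\,\delta_{v+1}(i).
\]
Sum over $i<m$ and apply \eqref{eq:minmax} with $\Gamma=H_n^v$. The result is
\[
\mu_q(\Sigma_m;X)\leq d\,2^d\sum_{i\geq0}\beta^{-i}\delta_{v+1}(i),
\]
and the series converges because $\lambda_{v+1}<\beta$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $\gs$ be a surjective endomorphism of a projective scheme $X$. Every divisor
$D$ has $\amp_\gs D\geq s(\gs)$.
\end{theorem}

\begin{proof}
Replacing $\gs$ by $\gs^l$ and $D$ by $\Delta_l$ amounts to taking a
subsequence. After doing so we may restrict to a component on which $s$ is
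largest. So assume that $X$ is a variety and $s=s(\gs)>0$. Choose $H$ with $H-D$
ample. Then $\Sigma_m-\Delta_m$ is ample, and $\mu_{s-1}(\Sigma_m;X)$ is bounded.
By Lemma \ref{lem:necessary}(2), the amplitude of $(\Delta_m)$ exceeds $s-1$.
\end{proof}

\section{The case $q\geq s(\sigma)$}\label{S:upper}

Until Theorem \ref{th:upper}, $X$ is a variety of dimension $d>0$. We shall
verify condition (2) of Proposition \ref{prop:tfae} for $(\Sigma_m)$, beginning
with $Z=X$.

\begin{lemma}\label{lem:generic}
Let $0\leq q<d$, and suppose that $\mu_q(\Sigma_m;X)$ is bounded. Then
$q<s(\gs)$, and $\gs^*$ has an eigenvalue of absolute value less than $1$ on
$N^1(X)$.
\end{lemma}

\begin{proof}
Let $C$ be a bound. Define linear forms on $N^1(X)$ by
\[
\gamma_m(E)=\frac{(E.H^q.\Sigma_m^{d-q-1})}{(H^{q+1}.\Sigma_m^{d-q-1})}.
\]
They are nonnegative on the nef cone and take the value $1$ at its interior
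point $H$. So a subsequence converges to a form $\gamma$. For $l\leq m$ we have
$\gamma_m(\Sigma_l)\leq\gamma_m(\Sigma_m)\leq C$. Hence
$\sum_i\gamma(H_i)\leq C$.

Thus $\gamma(H_i)$ is a nonzero linear recurrence sequence tending to $0$. The
roots of its minimal recurrence are eigenvalues of $\gs^*$, and they all have
absolute value less than $1$. So $\gamma(H_i)=O(\theta^i)$ for some $\theta<1$.
By \eqref{eq:minmax}, $\mu_q(H_i;X)\leq d\,\gamma_m(H_i)$ for every $m$. In the
limit,
\[
\frac{\delta_{d-q}(i)}{\delta_{d-q-1}(i)}=\mu_q(H_i;X)\leq d\,\gamma(H_i)=O(\theta^i).
\]
Taking $i$th roots gives $\lambda_{d-q}<\lambda_{d-q-1}$, and \eqref{eq:s}
applies.
\end{proof}

This lemma will supply sections on $X$, but those sections may vanish on a given
subvariety $Z$. We show that their leading terms along $Z$ can be extracted at
the cost of a twist by $cH_i$, where $i$ is arbitrary and $c$ \emph{does not
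depend on $i$}. Averaging over $i$ then makes the cost negligible. The idea is an
algebraic analogue of Demailly's regularization \cite{De}, in which
singularities are removed at a cost proportional to their multiplicity.

Fix a finite surjective morphism $\pi\colon X\to\PP^d$, and let $\ell$ bound the
lengths of its fibers.

\begin{lemma}\label{lem:psi}
There is an integer $b>0$ with the following property. For each subvariety
$V\subset X$, some section $\psi$ of $\OO_X(bH)\boxtimes\OO_X(bH)$ is not
identically zero on the diagonal of $V$, but vanishes at all geometric points
$(y,y')$ with $y\in V$, $y'\neq y$ and $\pi(y')=\pi(y)$.
\end{lemma}

\begin{proof}
Given $V$, the scheme $V\times_{\PP^d}X$ is finite over $V$, so the diagonal of
$V$ is one of its irreducible components. For some $b$ there is a section $\psi$
which vanishes on the other components but not on this one. The same $\psi$
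serves for every subvariety of $V$ not contained in the proper closed set
$\{y\in V:\psi(y,y)=0\}$. By noetherian induction, finitely many sections serve
for all subvarieties of $X$. Suitable powers of them have a common $b$.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $\VV$ be a vector bundle on $X$ with a nonzero section $e$, and let
$Z\subset X$ be a subvariety. There is an integer $c>0$ such that, for every
$i\geq0$, there are a variety $Z'$ and a finite morphism $\nu\colon Z'\to X$ with
\[
\gs^i(\nu(Z'))=\gs^i(Z)\qquad\text{and}\qquad H^0(Z',\nu^*(\VV(cH_i)))\neq0 .
\]
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $k(Z)$, and let $z\in X(K)$ be the generic
point of $Z$. Take a curve in $X_K$ through $z$ on which $e$ does not vanish
identically. Its normalization gives a formal arc $\alpha$ centered at $z$ along
which $e$ has finite order $c_0$. Put $h=\ell(c_0+1)$ and $c=2hb$, with $b$ as in
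Lemma \ref{lem:psi}.

Now fix $i$. Put $g=\pi\circ\gs^i$, and choose a standard affine chart
$\Aff^d\subset\PP^d$ meeting $g(Z)$. Let $\Omega$ be an algebraic closure of
$K((t))$, with the valuation normalized by $\ord t=1$. Given $v\in k^d$, call
$x\in X(\Omega)$ a \emph{branch} if
\[
g(x)=g(z)+tv .
\]
There are finitely many branches. Each has a center $\bar x\in X(K)$, with
$g(\bar x)=g(z)$. The order of a section at $x$ is the least order of its
components in a trivialization near $\bar x$.

\emph{Step 1. For suitable $v$, some branch has $\bar x=z$ and
$\ord e(x)\leq c_0$.}
Let $S=K[[y_1,\dots,y_d]]$, where the $y_j$ are affine coordinates centered at
$g(z)$. Let $R$ be a quotient of $\widehat\OO_{X_K,z}$ by a minimal prime, chosen
so that $\alpha$ factors through $R$. It is a $d$-dimensional local domain,
finite over $S$, so $S\subset R$.

Let $\varepsilon\in R$ be a component of $e$ of order $c_0$ along $\alpha$. As
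$S$ is normal, the minimal polynomial
\[
\chi(U)=U^n+b_1U^{n-1}+\dots+b_n
\]
of $\varepsilon$ has coefficients in $S$, and $S[\varepsilon]=S[U]/(\chi)$. The
equation $\chi(\varepsilon)=0$ forces some $b_j$ to have order at most $jc_0$
along $\alpha$. So the lowest homogeneous part of $b_j$ has degree at most
$jc_0$. Choose $v\in k^d$ at which this part does not vanish.

After the substitution $y=tv$, the polynomial $\chi$ has a root in $\Omega$ of
order at most $c_0$. This root defines a homomorphism $S[\varepsilon]\to\Omega$,
which extends to the integral extension $R$. The image of $R$ is integral over
$K[[t]]$, so we obtain a branch centered at $z$, as required. Fix this $v$.

\emph{Step 2. Discarding the other sheets of $\pi$.}
Take $\psi$ as in Lemma \ref{lem:psi} for $V=\gs^i(Z)$, and consider on
$Z\times X$ the section
\[
e'(z,x)=e(x)\,\psi(\gs^iz,\gs^ix)^h .
\]
At the branch from Step 1 the factor $\psi$ has order $0$, so $e'$ has order at
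most $c_0$.

Suppose instead that $x$ is a branch with $\gs^i\bar x\neq\gs^iz$. Then
$\psi(\gs^iz,\gs^ix)$ has positive order. The point $\gs^ix$ lies in the fiber of
$\pi$ over a $K((t))$-point, so it is defined over an extension of $K((t))$ of
degree at most $\ell$. The order of $\psi$ is therefore at least $1/\ell$, and
that of $e'$ is at least $c_0+1$.

Consequently, if $x_0$ is a branch at which $e'$ has least order, then that order
is finite and $\gs^i\bar x_0=\gs^iz$. Write the order as $a/a'$, with integers
$a\geq0$ and $a'>0$.

\emph{Step 3. The leading term.}
Put $t=u^{a'}$, and regard translations of $\Aff^d$ as automorphisms of $\PP^d$.
The scheme
\[
\{(z',u,x)\in Z\times\Aff^1\times X: g(x)=g(z')+u^{a'}v\}
\]
is finite over $Z\times\Aff^1$. The branch $x_0$ determines an irreducible
component dominating $Z\times\Aff^1$. Let $M$ be its normalization.

Each component of the divisor $u=0$ on $M$ has dimension $\dim Z$, so it maps
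finitely onto $Z$. These components correspond to the extensions of the $u$-adic
valuation of $k(Z)(u)$ to $k(M)$. Each such extension is induced by an embedding
of $k(M)$ in $\Omega$, that is, by a branch. By the minimality of $a/a'$, the
rational section $u^{-a}e'$ has no poles on $M$. It is therefore regular, and it
is nonzero on the component $Z'$ corresponding to $x_0$.

The projection $\nu\colon Z'\to X$ is finite, since it is a composite of finite
maps $Z'\to Z\times_{\PP^d}X\to X$. By Step 2, the projections from $Z'$ to $Z$
and to $X$ agree after composition with $\gs^i$. Hence
$\gs^i(\nu(Z'))=\gs^i(Z)$, and $u^{-a}e'$ restricts to a nonzero section of
$\nu^*(\VV(2hbH_i))$.
\end{proof}

\begin{prop}\label{prop:subvarieties}
If $q\geq s(\gs)$, then $\mu_q(\Sigma_m;Z)\to\infty$ for every subvariety
$Z\subset X$ of dimension $n>q$.
\end{prop}

\begin{proof}
Fix an integer $t>0$. By Lemma \ref{lem:generic}, there is an $m_0$ with
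$\mu_q(\Sigma_{m_0};X)>dt$. Put $L=\Sigma_{m_0}-tH$. Let $G=|H|^q$, and let
$\YY\subset X\times G$ be the universal intersection of $q$ members of $|H|$.
(For $q=0$, we have $\YY=X$.)

By Lemma \ref{lem:mu}, applied over an algebraic closure of $k(G)$, the divisor
$L$ is big on the generic fiber of $\YY\to G$. Clearing denominators, we find
$a>0$ and an ample line bundle $\mathcal G$ on $G$ such that
$\OO_X(aL)\boxtimes\mathcal G$ has a nonzero section on $\YY$. Now $\YY\to X$ is
a fiber product of projective bundles. So the direct image of this line bundle
is a vector bundle $\VV$ on $X$ whose formation commutes with base change.

Apply Lemma \ref{lem:leading} to $\VV$ and $Z$. For each $i$, it gives a nonzero
section of the pullback of $\OO_X(aL+cH_i)\boxtimes\mathcal G$ to the variety
$Z'\times_X\YY$. Intersect its divisor with the pullback of the class of a point
of $G$, which is a product of nef classes, and with any product $\Gamma$ of
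$n-q-1$ nef divisors from $X$. The term involving $\mathcal G$ vanishes, and what
remains is
\begin{equation}\label{eq:effective}
((aL+cH_i).H^q.\Gamma)_{Z'}\geq0 .
\end{equation}

Every class in $N^1(X)$ is a pullback under $\gs^i$, and both $Z'$ and $Z$ map
finitely onto $\gs^i(Z)$. By the projection formula, the intersection forms which
$Z'$ and $Z$ induce on $N^1(X)$ differ by a positive factor. So
\eqref{eq:effective} holds on $Z$, for every $i$.

Let $m\geq\max(m_0,c)$. Take $\Gamma=\Sigma_m^{n-q-1}$ and average over
$0\leq i<m$ to get
\[
\Bigl(\bigl(a\Sigma_{m_0}+\tfrac cm\Sigma_m-atH\bigr).H^q.\Sigma_m^{n-q-1}\Bigr)_Z\geq0 .
\]
Since $2a\Sigma_m-a\Sigma_{m_0}-\frac cm\Sigma_m$ is nef, we conclude that
$\mu_q(\Sigma_m;Z)\geq t/2$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $\gs$ be a surjective endomorphism of a projective scheme $X$, and suppose
that some $\Delta_l$ is ample. For each coherent sheaf $\F$ there is an $m_0$
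such that
\[
H^i(X,\F(\Delta_m+N))=0
\]
for all $i>s(\gs)$, all $m\geq m_0$, and all nef divisors $N$.
\end{theorem}

\begin{proof}
Replacing $l$ by a multiple, we may assume that $\tau=\gs^l$ preserves each
component of $X$. Fix $0\leq r<l$. The divisor $E=(\gs^r)^*\Delta_l$ is ample,
and
\[
\Delta_{r+nl}=\Delta_r+A_n,\qquad A_n=E+\tau^*E+\dots+(\tau^{n-1})^*E .
\]
Take $H$ to be a very ample multiple of $E$. Proposition \ref{prop:subvarieties},
applied to $\tau$ on each reduced component, shows that $(A_n)$ satisfies
condition (2) of Proposition \ref{prop:tfae} with $q=s(\gs)$. Now apply condition
(3) to $\F(\Delta_r)$, for each of the finitely many $r$.
\end{proof}

\section{Corollaries}\label{S:cor}

\begin{cor}\label{cor:left}
Let $\gs$ be an automorphism. The left amplitude of any divisor is at least
$s(\gs^{-1})$, with equality if some $\Delta_m$ is ample. If $X$ is a variety,
the left and right amplitudes of an ample divisor have sum at most $\dim X$. The
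sum equals $\dim X$ exactly when one dynamical degree is strictly larger than all
the others.
\end{cor}

\begin{proof}
Pulling back by $\gs^{1-m}$, as in \cite[\S2]{Ke1}, identifies the left amplitude
with $\amp_{\gs^{-1}}D$. So Theorems \ref{th:lower} and \ref{th:upper} give the
first claim. On a variety of dimension $d$ we have
$\lambda_j(\gs^{-1})=\lambda_{d-j}(\gs)$. Thus $s(\gs^{-1})$ counts the strict
ascents of the log-concave sequence $\lambda_j(\gs)$, and the rest follows.
\end{proof}

\begin{remark}\label{rem:main}
Theorems \ref{th:lower} and \ref{th:upper} and this corollary together prove
Theorem \ref{th:main}.
\end{remark}

\begin{example}\label{ex:abelian}
Let $E$ be an elliptic curve, and let $\gs$ act on $E^d$ by a nonsingular integer
matrix $M$ with eigenvalues $|\alpha_1|\geq\dots\geq|\alpha_d|$. For the product
polarization, $\delta_j(i)$ is a constant multiple of the sum of the squares of
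the $j\times j$ minors of $M^i$. So $\lambda_j=|\alpha_1\cdots\alpha_j|^2$, and
$s(\gs)$ is the number of eigenvalues inside the unit circle.

For $d\geq2$, take the companion matrix of the Pisot polynomial
$x^d-x^{d-1}-\dots-x-1$. Then $\gs$ is an automorphism, and every ample divisor
has right amplitude $d-1$ and left amplitude $1$.
\end{example}

\begin{cor}\label{cor:zero}
We have $s(\gs)=0$ if and only if every eigenvalue of $\gs^*$ on $N^1(X)$ has
absolute value at least $1$. A divisor $D$ is right $\gs$-ample if and only if
this condition holds and some $\Delta_m$ is ample.
\end{cor}

\begin{proof}
If $D$ is right $\gs$-ample, then Lemma \ref{lem:necessary}(1) shows that, for
each $t$, the divisor $\Delta_m-tH$ is nef for $m\gg0$. So the second statement
follows from the first and Theorem \ref{th:main}.

For the first, we may replace $\gs$ by a power preserving each component. Suppose
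that $s(\gs)>0$. By Lemma \ref{lem:bounded} and the proof of
Lemma \ref{lem:generic}, applied to a suitable component, there is a linear form
$\gamma$ on $N^1(X)$ with $\gamma(H)=1$ and $\gamma(H_i)\to0$. So some eigenvalue
has absolute value less than $1$.

Conversely, suppose that there is such an eigenvalue. The inverse of $\gs^*$
preserves the nef cone, because $\gs$ is surjective. The Perron--Frobenius
theorem for cones \cite[Theorem 3.1]{V}, applied to the dual cone, gives a
nonzero form $\gamma$, nonnegative on nef classes, with
$\gamma\circ\gs^*=\theta\gamma$ and $0<\theta<1$. Then $\gamma(H)>0$ and
$\gamma(\Sigma_m)$ is bounded. For large $t$, no $\Sigma_m-tH$ is nef. Thus $H$
is not right $\gs$-ample, and $s(\gs)>0$.
\end{proof}

For an automorphism, $\gs^*$ is given by an integer matrix of determinant
$\pm1$. By Kronecker's theorem, the eigenvalue condition is then
quasi-unipotence, and we recover \cite[Theorem 1.3]{Ke1}.

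Since amplitude cannot increase on restriction, we also obtain a statement about
dynamical degrees alone.

\begin{cor}
If $V\subset X$ is a subvariety with $\gs^l(V)=V$ for some $l>0$, then
$s(\gs^l|_V)\leq s(\gs)$.\qed
\end{cor}

\begin{remark}
If $D$ is merely nef, its amplitude is computed by Proposition \ref{prop:tfae}
with $A_m=H+\Delta_m$. For a general divisor of positive amplitude we prove only
the bound of Theorem \ref{th:lower}. A numerical formula for all divisors would
include, for $\gs=\mathrm{id}$, a numerical characterization of $q$-ample line
bundles, a problem discussed in \cite{T}.
\end{remark}

\section{Growth of $B$}\label{S:growth}

Let $\gs$ be an automorphism. Although $\Delta_m$ need not eventually dominate a
given divisor, it does dominate a suitable translate of that divisor.

\begin{lemma}\label{lem:twosided}
Suppose that some $\Delta_l$ is ample. For each divisor $E$ there is an integer
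$p$ such that $\Delta_m-(\gs^p)^*E$ is ample for all $m\gg0$.
\end{lemma}

\begin{proof}
Put $A=\Delta_l$ and $\tau=\gs^l$. Let $Q$ be the compact set of linear forms on
$N^1(X)$ which are nonnegative on the nef cone and equal to $1$ at $A$. For
$\gamma\in Q$, the numbers $\gamma((\tau^j)^*A)$, $j\in\ZZ$, are positive and
satisfy a linear recurrence.

Their sum is infinite. Otherwise the shifts of this sequence would span a
nonzero finite-dimensional complex space of summable sequences. An eigenvector of
the shift would then be a nonzero geometric progression summable over $\ZZ$,
which is impossible. By monotonicity and compactness, the divisors
\[
A^{(n)}=\sum_{|j|\leq n}(\tau^j)^*A
\]
satisfy $\gamma(A^{(n)})\to\infty$ uniformly on $Q$.

Choose a rational $0<\epsilon\leq1$ such that $(\gs^r)^*A-\epsilon A$ is nef for
$0\leq r<l$. By Kleiman's criterion, there is an $n$ such that
$\epsilon A^{(n)}+\Delta_r-E$ is ample for all these $r$. If $m=al+r$ with
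$a>2n$, then
\[
(\tau^{-n})^*\Delta_m=\sum_{j=-n}^{-1}(\tau^j)^*A+\Delta_r+
\sum_{j=0}^{a-n-1}(\tau^j)^*(\gs^r)^*A
\]
exceeds $\epsilon A^{(n)}+\Delta_r$ by a nef class. So $p=nl$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
By Fujita's theorem and Castelnuovo--Mumford regularity, there is a divisor $E$
such that $\OO_X(E+N)$ is very ample and has no higher cohomology for every nef
$N$. Both properties are preserved by automorphisms. By
Lemma \ref{lem:twosided}, they hold for $\OO_X(\Delta_m)$ when $m\gg0$.

For such $m$ we have $\dim B_m=\chi(\OO_X(\Delta_m))$, which is a polynomial
function of the numerical class of $\Delta_m$ \cite{Kl}. The coordinates of that
class are linear recurrence sequences, so $\dim B_m$ eventually satisfies a
linear recurrence. Thus the Hilbert series is rational.

Suppose that $\gs$ is not quasi-unipotent. Since some $\Delta_m$ is very ample,
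\cite[Proposition 3.5(2)]{RZ} shows that $B$ has a finitely generated subalgebra
of exponential growth. So $B$ has infinite GK-dimension, and by
\cite[Theorem 0.1]{SZ} it is noetherian on neither side. If $\gs$ is
quasi-unipotent, then $D$ is $\gs$-ample, and (2)--(4) hold by
\cite[Theorem 1.2]{Ke1}.
\end{proof}

\end{document}
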